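\documentclass[12pt,preprint]{aastex}
\usepackage{amsmath}

\shorttitle{Sharp accretion bounds in Horndeski/Galileon gravity}

\begin{document}

\title{Circular orbits and accretion process for exact Horndeski/Galileon black holes: sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Circular geodesics and steady accretion are studied for the full Babichev--Charmousis family of Horndeski/Galileon black holes, with no expansion in the couplings, the mass or the scalar hair. For black holes with a cosmological horizon we obtain, in closed form and for every value of the couplings, the least upper bounds on the radiative efficiency and on the accretion rate of a barotropic fluid. Both take their Schwarzschild values unless the ratio of the bare to the effective cosmological constant lies between $1/3$ and $1$. In this window they are larger, and the supremum of the efficiency lies between $9.55$ and $9.78$ per cent. Then we show that there are at most three photon spheres and three isothermal critical radii, that three can occur, and that outside the window there is exactly one of each. Finally, for the remaining signs of the couplings, we find that either the Schwarzschild bounds hold or the efficiency can approach $100$ per cent.
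\end{abstract}

\section{Introduction}

Scalar-tensor theories are the most direct way of adding a degree of freedom to General Relativity. The most general one with second-order field equations is due to Horndeski (1974), and we work with its subclass
\begin{equation}\label{action}
S=\int d^{4}x\sqrt{-g}\,\big[\zeta R-\eta(\partial\phi)^{2}+\beta G^{\mu\nu}\partial_{\mu}\phi\,\partial_{\nu}\phi-2\Lambda\big],
\end{equation}
where $\zeta>0$, $\beta\neq0$, $\eta$ and $\Lambda$ are constants. Babichev and Charmousis (2014) reduced a large family of static black holes of this theory to a cubic equation and a quadrature. Besides the mass, these solutions carry a continuous hair parameter. We ask how far this hair can change the way a black hole accretes.

Two numbers summarize accretion. In a thin disk, gas drifts down to the innermost stable circular orbit (ISCO) and radiates its binding energy there and on the way. For a Schwarzschild black hole the efficiency of this process is $1-\sqrt{8/9}\simeq5.72$ per cent (Novikov and Thorne 1973). In a spherical flow, gas passes through a sonic point, which fixes the accretion rate (Michel 1972).

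Earlier work on the theory (\ref{action}) concerns special or approximate solutions. Charmousis and Iosifidis (2015) expanded the family to first order about its Schwarzschild--de Sitter member and found a correction proportional to $\arctan(\gamma r)/r$. Tretyakova (2016) studied the geodesics of this metric after truncating it at small $r$. With the same truncation, Salahshoor and Nozari (2018) computed the characteristic radii, the epicyclic frequencies and the isothermal flow, and reported efficiencies such as $10.5$ per cent. Cveti\v{c} \emph{et al.} (2016) found a Horndeski black hole with one stable and one unstable photon sphere.

The Schwarzschild--de Sitter metric itself is well understood, both for orbits (Stuchl\'{\i}k and Hled\'{\i}k 1999) and for fluids (Mach \emph{et al.} 2013). Chaverra and Sarbach (2015) proved existence and uniqueness of the Michel flow for asymptotically flat metrics sufficiently close to the Schwarzschild one. Recent studies of orbits in other Horndeski and beyond-Horndeski solutions (Gao \emph{et al.} 2026, Huang \emph{et al.} 2026), and of spherical flows (Barrero-Gonz\'alez and Cruz-Osorio 2026), proceed metric by metric. To our knowledge, no bound valid over the whole Babichev--Charmousis family has been given.

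In this paper we derive such bounds. Let $\eta\beta<0$, which is the case with a cosmological horizon, and let $y=-\beta\Lambda/(\zeta\eta)$ be the ratio of the bare cosmological constant $\Lambda/\zeta$ to the effective one $-\eta/\beta$. For every mass and every value of the hair, the efficiency $\eta^{*}$ and the accretion rate $\dot M$ obey
\begin{equation}\label{main}
\eta^{*}\le 1-\sqrt{\frac{8}{9\Gamma}}\,,\qquad
\dot M\le \Gamma^{-1/2}\,\dot M_{S}\big(r_h,\Gamma^{1/2}\mathcal{B}\big).
\end{equation}
Here $\dot M_S(r_h,\mathcal{B})$ is the Michel rate for a Schwarzschild black hole with horizon radius $r_h$ and a fluid with Bernoulli constant $\mathcal{B}$. The number $\Gamma$ depends only on $y$. It equals $1$ unless $1/3<y<1$, where it is the elementary function (\ref{Gamma}) and is less than $1.092$. For no value of $y$ can $\Gamma$ be replaced by a smaller number. As in the works above, matter is minimally coupled and its self-gravity is neglected.

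The plan of the paper is the following. Section 2 describes the spacetime. Sections 3 and 4 collect the equations for test particles and for fluids. Section 5 contains the new results: it classifies the exact solutions, determines $\Gamma$, and treats in turn the circular orbits, the epicyclic frequencies and the accretion rate. Section 6 is a summary.

\section{Horndeski/Galileon Spacetime}

We take
\begin{equation}
ds^{2}=-h(r)dt^{2}+\frac{dr^{2}}{f(r)}+r^{2}(d\theta^{2}+\sin^{2}\theta\,d\varphi^{2}),\qquad \phi=qt+\psi(r).
\end{equation}
On the branch $\beta G^{rr}=\eta g^{rr}$ the field equations reduce to (Babichev and Charmousis 2014, equations 2.12--2.16)
\begin{equation}
f=\frac{(\beta+\eta r^{2})h}{\beta(rh)'},\qquad (rh)'=\frac{k(r)}{\beta+\eta r^{2}},
\end{equation}
\begin{equation}\label{cubic}
q^{2}\beta(\beta+\eta r^{2})^{2}-\big[2\zeta\beta+(2\zeta\eta-\lambda)r^{2}\big]k+C_{0}k^{3/2}=0,
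\end{equation}
\begin{equation}\label{psi}
\psi'^{2}=\frac{r}{h^{2}(\beta+\eta r^{2})^{2}}\Big[q^{2}\beta(\beta+\eta r^{2})h'-\lambda\,rh\,(rh)'\Big].
\end{equation}
A prime denotes $d/dr$, $\lambda=\zeta\eta+\beta\Lambda$, and $C_0$ is an integration constant. These equations are the only result on the theory that we take from the literature.

We introduce
\begin{equation}\label{defP}
w=1+\frac{\eta}{\beta}r^{2},\qquad N=\sqrt{h/f},\qquad P=(rh)'=wN^{2}.
\end{equation}
Then $k=\beta w^{2}N^{2}$, and the cubic (\ref{cubic}) becomes
\begin{equation}\label{master}
\frac{Q}{N^{2}}+c\,wN=1+\frac12\Big(\frac{\eta}{\beta}-\frac{\Lambda}{\zeta}\Big)r^{2},
\end{equation}
with the real constants $Q=q^{2}\beta/(2\zeta)$ and $c=C_0/(2\zeta\sqrt{\beta})$. For $\eta\ne0$ the right hand side is $\alpha w+1-\alpha$, where $\alpha=(1+y)/2$, and $\lambda=2\zeta\eta(1-\alpha)$. Using $rh'=P-h$, equation (\ref{psi}) reads $f\psi'^2=q^2/h-q^2/P-\lambda r^2/(\beta^2w)$. By (\ref{master}) this is
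\begin{equation}\label{psi2}
f\psi'^{2}=\frac{2\zeta}{\beta}\Big(\frac{Q}{h}+cN-1\Big).
\end{equation}

By a black hole we mean a solution with $h(r_h)=0<h'(r_h)$ for which $h>0$ and $\psi'$ is real on $r_h<r<r_+$. Here $r_+$ is a second zero of $h$, or is infinite. We require $N$ to be smooth and positive on this interval, including its finite end points. Exteriors that end on a singularity or on an extremal sphere are thereby excluded.

If $\eta\beta\ge0$, then $P>0$ and $r_+=\infty$. If $\eta\beta<0$, then $P$ changes sign at $\ell=\sqrt{-\beta/\eta}$, so $r_h<\ell<r_+$ and $h'<0$ for $\ell\le r<r_+$.

A particle must have a finite escape energy for an efficiency to be defined. We therefore assume that
\begin{equation}
h_s=\sup_{r_h<r<r_+}h(r)
\end{equation}
is finite, which is automatic for $\eta\beta<0$. We shall see that $h$ increases up to a single static radius $r_s$, possibly infinite, at which $h=h_s$.

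A constant rescaling of $t$ multiplies $h$ by a constant, so energies must be referred to a definite observer. We use the freely falling observer at rest at $r_s$ (Bousso and Hawking 1996), who replaces the observer at infinity of an asymptotically flat spacetime.

This choice of observer matters. The truncated metric of Salahshoor and Nozari (2018) is $h=B+C-\mu/r$, $f=h/(B+C)$. It is the Schwarzschild metric with $r_h=\mu/(B+C)$ and a rescaled time, an ambiguity already noted by Tretyakova (2016). The value $10.5$ per cent arises when the ISCO energy is compared with $1$ rather than with $\sqrt{h_s}=\sqrt{B+C}$. The invariant efficiency of that metric is $1-\sqrt{8/9}$ for every $B$. A real effect of the hair must therefore come from the radial dependence of $P$.

\section{Test Particle's Motion: General Formalism}

An equatorial geodesic with specific energy $E$ and specific angular momentum $L$ obeys
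\begin{equation}\label{radial}
N^{2}(u^{r})^{2}+V_{eff}=E^{2},\qquad V_{eff}=h\Big(1+\frac{L^{2}}{r^{2}}\Big).
\end{equation}
It is convenient to use the logarithmic slopes
\begin{equation}
m=\frac{P}{h}=1+\frac{rh'}{h},\qquad \nu=\frac{rP'}{P},\qquad\mbox{so that}\quad rm'=m(1+\nu-m).
\end{equation}

\subsection{Circular Motion}

The conditions $V_{eff}=E^2$ and $V'_{eff}=0$ give
\begin{equation}\label{EL}
E^{2}=\frac{2P}{m(3-m)},\qquad L^{2}=r^{2}\,\frac{m-1}{3-m},\qquad \Omega_\varphi^{2}=\frac{h(m-1)}{2r^{2}} .
\end{equation}
Timelike circular orbits exist where $1\le m<3$. Their speed relative to static observers is given by $v^2=(m-1)/2$. Static radii are the solutions of $m=1$, and photon spheres are the solutions of $m=3$.

\subsection{Stable Circular Orbits and Radiative Efficiency}

From $r^2h''/h=m\nu-2(m-1)$ and (\ref{EL}) we find, on a circular orbit,
\begin{equation}\label{Sigma}
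\frac{r^{2}V''_{eff}}{E^{2}}=\Sigma\equiv m\nu+(m-1)(3-2m)=rm'+(m-1)(3-m).
\end{equation}
The orbit is stable if $\Sigma>0$ and marginally stable if $\Sigma=0$. Gas released from rest at the static radius has $E=\sqrt{h_s}$, so the efficiency is
\begin{equation}
\eta^{*}=1-\frac{E_{isco}}{\sqrt{h_s}} .
\end{equation}
Since $m(3-m)\le9/4$, every circular orbit satisfies
\begin{equation}\label{89}
E^{2}\ge\tfrac89\,P(r).
\end{equation}
The efficiency can thus be bounded without locating the ISCO, by comparing $P$ with $h_s$.

\subsection{Oscillations}

Spherical symmetry gives $\Omega_\theta=\Omega_\varphi$ for the vertical frequency. Linearizing (\ref{radial}) and converting to coordinate time with $u^t=E/h$ gives $\Omega_r^2=h^2V''_{eff}/(2N^2E^2)$. Hence
\begin{equation}\label{ratio}
\frac{\Omega_r^{2}}{\Omega_\theta^{2}}=\frac{w\,\Sigma}{m(m-1)} .
\end{equation}

\section{Basic dynamical equations}

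We consider a perfect fluid with rest-mass density $\rho$, specific enthalpy $e(\rho)$ and sound speed $c_s^2=d\ln e/d\ln\rho$. We assume that $c_s$ is positive, nondecreasing in $\rho$, and bounded by a constant less than $1$. This covers polytropes with adiabatic index between $1$ and $2$. It also covers isothermal fluids, whose pressure is $\kappa$ times the energy density with $0<\kappa<1$, and for which $e\propto\rho^{\kappa}$. Whenever fluids are discussed we choose the unit of time so that $h_s=1$.

\subsection{Dynamical parameters}

For a steady inflow with $u=-u^r>0$, conservation of rest mass and of energy gives two constants,
\begin{equation}
\dot M=4\pi r^{2}N\rho u,\qquad \mathcal{B}=e\sqrt{h+N^{2}u^{2}} .
\end{equation}
We write $\mathcal{B}=e(\rho_0)$, where $\rho_0>0$ is the density that the gas would have if it were at rest at $r_s$. Eliminating $u$,
\begin{equation}\label{j}
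\dot M=4\pi r^{2}j(\rho,h),\qquad j=\rho\sqrt{\mathcal{B}^{2}/e^{2}-h}\,.
\end{equation}
The speed of the fluid relative to static observers is given by $v^2=1-he^2/\mathcal{B}^2$.

\subsection{Critical Accretion}

We use the classical choking argument for a nozzle. For $0<h\le1$ the function $j$ vanishes at both ends of its range in $\rho$, and
\begin{equation}
\partial_\rho j^{2}=2\rho\Big[\frac{\mathcal{B}^{2}(1-c_s^{2})}{e^{2}}-h\Big].
\end{equation}
The bracket is strictly decreasing in $\rho$. So $j$ has a single maximum $J(h)$, reached where $v=c_s$. Larger densities are subsonic and smaller ones are supersonic. The function $J$ is decreasing, $J(1)>0$, and $J\to\infty$ as $h\to0$ because $\rho/e$ is unbounded.

Every steady flow between $r_h$ and $r_s$ therefore has $\dot M\le\dot M_c$, where
\begin{equation}\label{Mc}
\dot M_c=\min_{r_h<r\le r_s}4\pi r^{2}J\big(h(r)\big).
\end{equation}
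A flow with a sonic point has $\dot M=4\pi r^2J$ at that point, so its rate is exactly $\dot M_c$.

Such a flow exists. For $\dot M=\dot M_c$ the two roots of (\ref{j}) merge at a minimizing radius $r_c$. Taking the supersonic root inside $r_c$ and the subsonic root outside gives a continuous flow with finite density at the horizon.

At the maximum of $j$ we have $J^2=\rho^2hc_s^2/(1-c_s^2)$ and $dJ^2/dh=-\rho^2$. The stationary points of $r^2J$, which we call critical radii, are thus given by
\begin{equation}\label{crit}
m=\frac{1+3c_s^{2}}{1-c_s^{2}} .
\end{equation}
For an isothermal fluid $c_s^2=\kappa$ and
\begin{equation}\label{Jiso}
J=\rho_0\sqrt{\kappa}\,\Big(\frac{1-\kappa}{h}\Big)^{(1-\kappa)/2\kappa}.
\end{equation}
The isothermal critical radii were characterized in an equivalent way by Cveti\v{c} \emph{et al.} (2016).

\section{Exact Horndeski/Galileon Black Hole Solutions}

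Both bounds in (\ref{main}) will follow from the single inequality
\begin{equation}\label{key}
h_s\le\Gamma\,P(r)\qquad (r_h\le r\le r_s).
\end{equation}
In proving it we use the following estimate. If $r\le r_o\le r_s$, then $h(r)\le P(r)$ because $h'(r)\ge0$. Integrating $(rh)'=P$ gives
\begin{equation}\label{mean}
\frac{h(r_o)}{P(r)}\le\frac{1}{r_o}\Big[r+\int_r^{r_o}\frac{P(\tilde r)}{P(r)}\,d\tilde r\Big].
\end{equation}

We call a black hole \emph{ordinary} if $P$ is nonincreasing wherever it is positive. In that case $(r^2h')'=rP'\le0$, so $h$ increases up to $r_s$ and not beyond. Equation (\ref{mean}) then gives (\ref{key}) with $\Gamma=1$.

\subsection{Classification of the Solutions with $\eta\beta<0$}

At $r=\ell$, equation (\ref{master}) gives $Q/N^2=1-\alpha$, so solutions exist only for $\beta(1-y)\ge0$. If $y=1$, then $Q=0$, $N$ is constant, and the solution is ordinary. Otherwise we choose the unit of time so that $N(\ell)=1$. Then
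\begin{equation}\label{ab}
\frac{1}{N^{2}}-1=w(a-bN),\qquad a=\frac{1+y}{1-y},
\end{equation}
where $b=c/(1-\alpha)$ is the hair parameter. We now show that \emph{the black hole is ordinary unless $2<b<a$}.

If $b=a$, equation (\ref{ab}) factorizes as $(1-N)(N^{-2}+N^{-1}-aw)=0$. The second factor has the positive root $N=\hat N(aw)$ when $aw>0$, where
\begin{equation}
\hat N(x)=\frac{1+\sqrt{1+4x}}{2x}.
\end{equation}
A solution that starts from $N=1$ at $w=0$ can pass to this root only at $aw=2$, and only with a jump in $dN/dw$. Hence $N\equiv1$. This is the Schwarzschild--de Sitter metric, with $P=w$, and it is ordinary.

Now let $b\ne a$, and suppose that $P$ takes the same value at two different points $w_1,w_2\in(0,1)$. Since $P=wN^2$, the values $N_1$ and $N_2$ differ. By (\ref{ab}) they are the two roots of $N^2-bPN+aP-1=0$, so
\begin{equation}
(1-N_1)(1-N_2)=(a-b)P,\qquad b=\frac{N_1+N_2}{P}=\frac{1}{w_1N_1}+\frac{1}{w_2N_2}.
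\end{equation}
By (\ref{ab}), $N\neq1$ for $w>0$. So $N_1$ and $N_2$ lie on the same side of $1$, and the first relation gives $a>b$. Equation (\ref{ab}) at small $w>0$ shows that this side is $N<1$. The second relation then gives $b>2$.

In all other cases $P$ is a one-to-one function of $w\ge0$. It vanishes at $w=0$ and is positive for $w>0$, so it decreases with $r$. This proves the claim.

We call the solutions with $2<b<a$ \emph{exceptional}. They require $a>2$, that is
\begin{equation}\label{window}
\eta<0<\beta,\qquad \tfrac13<y<1 .
\end{equation}
This is one of the two windows in which Babichev \emph{et al.} (2018) found the Schwarzschild--de Sitter member to be stable. The $\arctan$ metric of Charmousis and Iosifidis (2015) belongs to $-1<y<1/3$, where every exact solution is ordinary.

\subsection{Exceptional Solutions}

Set $\tau=b/a<1$, $x=aw$ and $\Pi=aP$. Equation (\ref{ab}) is solved parametrically by
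\begin{equation}\label{param}
x=\frac{1-N^{2}}{N^{2}(1-\tau N)},\qquad \Pi=\frac{1-N^{2}}{1-\tau N},\qquad 0<N<\frac1\tau .
\end{equation}
With a subscript $N$ denoting a derivative,
\begin{equation}
x_N=-\frac{D}{N^{3}(1-\tau N)^{2}},\qquad \Pi_N=\frac{\tau U}{(1-\tau N)^{2}},
\end{equation}
where
\begin{equation}
D=2-3\tau N+\tau N^{3}=2(1-\tau)+\tau(1-N)^{2}(2+N),\qquad U=1-\frac{2N}{\tau}+N^{2}.
\end{equation}
Since $D>0$, $x$ decreases from $+\infty$ to $-\infty$. Thus $N$ is analytic and increasing on $0\le r<\infty$, and it tends to $1/\tau$. For any $0<r_h<\ell$, the function $h=r^{-1}\int_{r_h}^rP\,d\tilde r$ gives an asymptotically de Sitter metric.

We first show that \emph{on $0<r<\ell$ the slope $\nu$ is positive on at most one interval $0<r<r_p$, is negative beyond it, and takes each positive value at most twice}. In this range $0<N<1$ and
\begin{equation}
\nu=\frac{2(a-x)}{\mathcal{G}},\qquad \mathcal{G}=\frac{|x_N|\,\Pi}{\Pi_N}=\frac{(1-N^{2})D}{\tau N^{3}(1-\tau N)\,U}.
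\end{equation}
So $\nu$ has the sign of $U$, which changes once, from positive to negative, on $0<N<1$.

Where $U>0$, put $W=1/\tau-N$, so that $U_N=-2W$, $U<W^2$ and $U<(1-N)^2$. Using $W^2/U^2+1/W^2\ge2/U$ we find
\begin{equation}
-\big[\ln(WU)\big]_{NN}=\frac{4W^{2}}{U^{2}}-\frac{2}{U}+\frac{1}{W^{2}}\ge\frac{3W^{2}}{U^{2}}>\frac{3}{(1-N)^{2}} .
\end{equation}
The cubic $D$ has one real root, which lies below $-2$. Its roots sum to zero, so the other two have real part greater than $1$. Hence $(\ln D)_{NN}\ge-(2+N)^{-2}-2(1-N)^{-2}$. Adding the contributions of $1-N^2$ and $N^{-3}$,
\begin{equation}
(\ln\mathcal{G})_{NN}>\frac{3}{N^{2}}-\frac{1}{(1+N)^{2}}-\frac{1}{(2+N)^{2}}>0 .
\end{equation}

Let $\omega=|x_N|/(a-x)$, so that $(\ln\nu)_N=\omega-(\ln\mathcal{G})_N$. At a stationary point of $\nu$,
\begin{equation}
\omega_N=\omega\big[(\ln|x_N|)_N-\omega\big]=-\omega\,\big[\ln(\Pi/\Pi_N)\big]_N<0 .
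\end{equation}
The last inequality holds because $\Pi$ is positive and increasing there, and is concave since $\tau^2\Pi=1+\tau N-(1-\tau^2)/(1-\tau N)$. Hence $(\ln\nu)_{NN}<0$ at every stationary point with $\nu>0$. There is therefore at most one such point, which proves the claim.

It follows that $r^2h'$, whose derivative is $\nu P$, starts positive, possibly rises, and then falls to a negative value at $r=\ell$. So the static radius is unique.

The scalar field of these solutions is real. For $r\le r_s$ this follows from (\ref{psi}), since $\lambda<0$ and $h'\ge0$. For $r_s<r<r_+$ it follows from (\ref{psi2}), since $\beta$, $Q$ and $c$ are positive, $h$ decreases and $N$ increases. Thus every exceptional solution is a black hole in the sense of section 2.

Next we compare solutions with different hair. Differentiating (\ref{ab}) at fixed $x>0$ gives
\begin{equation}\label{dtau}
\partial_\tau\ln\Pi=2\,\partial_\tau\ln N=\frac{2N\Pi}{2-\tau N\Pi},\qquad 2-\tau N\Pi=\frac{D}{1-\tau N}>0 .
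\end{equation}
So $N$ increases with $\tau$. By (\ref{param}), $N<1$ and $x<N^{-2}+N^{-1}$, so $N<\min\{1,\hat N(x)\}$. Its limit as $\tau\to1$ solves the factorized equation, and hence equals this minimum. Therefore $\Pi$ increases to
\begin{equation}
\Pi_1(x)=\begin{cases}x, & 0\le x\le2,\\ 1+\hat N(x), & x\ge2,\end{cases}
\end{equation}
uniformly on $[0,a]$ by Dini's theorem. The function $\Pi_1$ rises to the value $2$ at $x=2$ and then decreases.

Take $0<x_2<x_1$, so that $N(x_2)>N(x_1)$. The right hand side of (\ref{dtau}) is an increasing function of $N\Pi$. So whenever the ratio $\Pi(x_2)/\Pi(x_1)$ is at least $1$, its $\tau$-derivative is positive, and it goes on increasing up to $\tau=1$. For $x_1\le a$ this gives
\begin{equation}\label{comp}
\frac{\Pi(x_2)}{\Pi(x_1)}\le\max\Big\{1,\frac{\Pi_1(x_2)}{\Pi_1(x_1)}\Big\}\le\max\Big\{1,\frac{\Pi_1(x_2)}{\Pi_1(a)}\Big\}.
\end{equation}
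In the second step we used that $\Pi_1(x_1)\ge\Pi_1(a)$ if $x_1\ge2$, and that $\Pi_1(x_2)<\Pi_1(x_1)$ if $x_1<2$. Inserting (\ref{comp}) in (\ref{mean}), with $\xi=r_o/\ell$, we obtain
\begin{equation}\label{local}
\frac{h(r_o)}{P(r)}\le\frac1\xi\int_0^{\xi}\max\Big\{1,\frac{\Pi_1\big(a(1-s^{2})\big)}{\Pi_1(a)}\Big\}\,ds .
\end{equation}

\subsection{The Optimal Constant}

The integrand in (\ref{local}) rises until $s=\xi_0\equiv\sqrt{1-2/a}$ and then falls. Its running mean is largest at the point $\xi_m>\xi_0$ where the mean equals the integrand. This happens before the integrand has come back down to $1$. So (\ref{key}) holds with
\begin{equation}\label{Gvar}
\Gamma=\frac{\Pi_m}{\Pi_1(a)},\qquad \Pi_m=\max_{0<\xi\le1}\frac1\xi\int_0^{\xi}\Pi_1\big(a(1-s^{2})\big)\,ds=a(1-\xi_m^{2}).
\end{equation}
This constant is optimal. Indeed, if we let $r_h\to0$ and then $\tau\to1$, then $ah_s\to\Pi_m$ and $aP(r_h)\to\Pi_1(a)$.

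To evaluate it, let $z=\hat N(a)\in(0,1)$, so that $a=z^{-2}+z^{-1}$ and $\Pi_1(a)=1+z$. The mean of $\hat N(a(1-s^2))$ over $0\le s\le\xi_0$ is elementary:
\begin{equation}\label{Nbar}
\bar N=\frac{1}{2a\xi_0}\Big[\operatorname{artanh}\xi_0+\operatorname{artanh}\frac{\xi_0}{3}+2\sqrt a\,\arccos\frac{3}{\sqrt{1+4a}}\Big].
\end{equation}
The condition for the maximum is
\begin{equation}\label{balance}
\xi_0(1+\bar N-\Pi_m)+\int_{\xi_0}^{\xi_m}\big[a(1-s^{2})-\Pi_m\big]ds=0 .
\end{equation}
With $\Pi_m=a(1-\xi_m^2)$ it reduces to $2a\xi_m^3=\xi_0(2a-1-3\bar N)$. Therefore
\begin{equation}\label{Gamma}
\Gamma=\frac{1}{z^{2}}\left\{1-\Big[\xi_0\Big(1-\frac{1+3\bar N}{2a}\Big)\Big]^{2/3}\right\},\qquad a=\frac{1+y}{1-y}>2 .
\end{equation}
For example, $y=11/13$ gives $a=12$, $z=1/3$ and $\Gamma=1.08677$ to five decimals.

We now prove that \emph{$\Gamma<1.092$ throughout the window}. The main step is to show that
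\begin{equation}\label{F}
F(z)\equiv\bar N-z-0.084\,(1+z)<0\qquad(0<z<1).
\end{equation}
For $z\le1/12$ we have $a\ge156$, and (\ref{Nbar}) gives
\begin{equation}
\sqrt a\,\bar N\le\frac{1}{\xi_0}\Big[\frac{\pi}{2}+\frac{\ln 4a}{4\sqrt a}\Big]<2 .
\end{equation}
Since $a^{-1/2}<z$, we have $\bar N<2z$, and (\ref{F}) follows.

For $z\ge1/12$ we use concavity. Write $\Phi(n)=n^{-2}+n^{-1}$. Then $\bar N=\int_0^1 n\,ds$, where $n(z,s)\in[z,1]$ is defined by $\Phi(n)-2=(1-s^2)[\Phi(z)-2]$. Differentiating twice in $z$, with dots denoting derivatives of $\Phi$, gives
\begin{equation}
\dot\Phi(n)\,\frac{\partial^{2}n}{\partial z^{2}}=\frac{(1-s^{2})\dot\Phi(z)^{2}}{\Phi(z)-2}\,\big[\chi(z)-\chi(n)\big],
\end{equation}
where
\begin{equation}
\chi=\frac{(\Phi-2)\ddot\Phi}{\dot\Phi^{2}}=\frac{2(1-n)(1+2n)(3+n)}{(2+n)^{2}},\qquad
\frac{d\chi}{dn}=\frac{4(1-12n-6n^{2}-n^{3})}{(2+n)^{3}} .
\end{equation}
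So $\chi$ decreases for $n\ge1/12$. Since $\dot\Phi<0$, the functions $n$, $\bar N$ and $F$ are concave in $z$ on $[1/12,1)$. Evaluating (\ref{Nbar}) at three points gives, to five decimals,
\begin{center}
\begin{tabular}{cccc}
\hline
$z$ & $a$ & $\bar N$ & $F$\\
\hline
$1/4$ & $20$ & $0.34669$ & $-0.00831$\\
$1/3$ & $12$ & $0.44151$ & $-0.00383$\\
$2/5$ & $35/4$ & $0.51171$ & $-0.00589$\\
\hline
\end{tabular}
\end{center}
A concave function lies below the prolongation of each of its chords. Hence $F<0$ on $[1/12,1/4]$ and on $[2/5,1)$. On $[1/3,2/5]$ we have
\[
F\le F(1/3)+\tfrac45\big[F(1/3)-F(1/4)\big]<-0.0002,
\]
and on $[1/4,1/3]$ we have
\[
F\le F(1/3)+\tfrac54\big[F(1/3)-F(2/5)\big]<-0.001 .
\]
This proves (\ref{F}).

Finally we insert $a(1-s^2)\le2-2a\xi_0(s-\xi_0)$ in (\ref{balance}). This gives
\[
\Pi_m\le1+\bar N+\frac{(2-\Pi_m)^2}{4(a-2)} .
\]
Dividing by $1+z$ and using (\ref{F}) and $a-2=(1-z)(1+2z)/z^2$,
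\begin{equation}\label{last}
\Gamma<1.084+\frac14\cdot z(2-\Pi_m)\cdot\frac{2-\Pi_m}{1-z}\cdot\frac{z}{(1+z)(1+2z)} .
\end{equation}
If $\Gamma<1.09$ there is nothing to prove. Otherwise $0<2-\Pi_m\le0.91-1.09z$, and the last three factors in (\ref{last}) are at most $0.19$, $0.91$ and $1/(3+2\sqrt2)$. The second term is then below $0.008$. Together with the value at $a=12$, this proves
\begin{equation}\label{range}
1.0867<\sup_y\Gamma\le1.092,\qquad \Gamma<1.092\ \mbox{ for each } y .
\end{equation}

\subsection{Circular Equatorial Geodesics}

Circular orbits have $r\le r_s$. Equations (\ref{89}) and (\ref{key}) therefore give $E^2\ge8h_s/(9\Gamma)$ for all of them. This is the first inequality in (\ref{main}).

To see that it is sharp, fix a solution $N(r)$ that is regular at $r=0$ and let $r_h\to0$. For bounded $r/r_h$, the function $h$ tends to $P(0)(1-r_h/r)$ together with its derivatives in $r/r_h$. By (\ref{Sigma}) there is an ISCO with
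\begin{equation}\label{small}
r_{isco}/r_h\to3,\qquad E_{isco}^2\to\tfrac89P(0).
\end{equation}
In the window (\ref{window}) we take exceptional solutions with $\tau\to1$, for which $h_s/P(0)\to\Gamma$. Outside the window we take $N\equiv1$. Then $h_s/P(0)\to1$, and the scalar field is real because $f\psi'^2=q^2(1/h-1)$. In both cases the bound is approached. By (\ref{range}), the supremum over all black holes with $\eta\beta<0$ satisfies
\begin{equation}
0.0955<\sup\eta^{*}<0.0978 .
\end{equation}

Any excess over the Schwarzschild value is released at radii comparable to $\ell$. Indeed, $d\ln\Pi_1/d\ln x=-\hat N/(2+\hat N)\ge-1/3$ for $x>2$, so the integrand of (\ref{local}) is at most $(1-s^2)^{-1/3}$. Gas released from rest at $r_o\le r_s$ and settling on a circular orbit inside $r_o$ therefore has efficiency
\begin{equation}\label{screen}
1-\frac{E}{\sqrt{h(r_o)}}\le1-\sqrt{\frac89}\,\Big(1-\frac{r_o^{2}}{\ell^{2}}\Big)^{1/6},
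\end{equation}
whatever $y$ and the hair may be. For $r_o=1$ pc and $\ell=1$ Gpc the excess is below $10^{-18}$.

We next count the solutions of $m=m_0$ for a given $m_0>1$. They are the zeros of
\begin{equation}
Z=rP-m_0\,rh,\qquad Z'=P\,(1+\nu-m_0).
\end{equation}
The function $Z$ is positive at $r_h$ and negative for $\ell\le r<r_+$.

For an ordinary black hole $Z'<0$ on $r<\ell$, so there is exactly one zero. Moreover $rh\ge(r-r_h)P$, so this zero obeys $r\le r_hm_0/(m_0-1)$. In particular there is one photon sphere, and $r_{ph}\le\frac32r_h$. For an exceptional black hole $Z'$ has at most two zeros on $r<\ell$, by section 5.2. By Rolle's theorem $Z$ has at most three.

Three zeros occur for every $m_0>1$. Choose $\xi_h=r_h/\ell$ with
\[
1/m_0<1-\xi_h<\min\{1,2/m_0\},
\]
and compute $m$ first from the limiting profile $\Pi_1$. As $a\to\infty$, the function $\Pi_1(a(1-\xi^2))$ is bounded by $2$ and tends to $1$ for each $\xi<1$. It equals $2$ at $\xi=\xi_0$, and $\xi_0\to1$.

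At a fixed $\xi$ close to $1$ we thus have $m\to\xi/(\xi-\xi_h)<m_0$, while at $\xi_0$ we have $m\to2/(1-\xi_h)>m_0$. Also $m\to\infty$ at the horizon and $m=0$ at $\xi=1$. So for large $a$ the function $Z$ changes sign three times. By uniform convergence the same holds for the true solutions with $\tau$ close to $1$.

For $m_0=3$ these black holes have three photon spheres. The zeros of $Z'$ lie strictly between them, so $m'>0$ at the middle one. This sphere is a minimum of $h/r^2$ and is therefore stable.

\subsection{Epicyclic Frequencies}

For an ordinary black hole with $\eta\beta<0$ we have $\nu\le0$ and $w<1$. By (\ref{Sigma}), stable and marginally stable orbits have $m\le3/2$, that is $v\le1/2$. Equation (\ref{ratio}) gives, on stable orbits,
\begin{equation}
\frac{\Omega_r^{2}}{\Omega_\theta^{2}}\le\frac{1-4v^{2}}{1+2v^{2}} .
\end{equation}
The right hand side is the exact Schwarzschild relation. The resonances $\Omega_\theta:\Omega_r=3:2$, $2:1$ and $3:1$ can therefore occur only for $v^2\le5/44$, $1/6$ and $4/19$ respectively.

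In de Sitter backgrounds the efficiency is sometimes defined by comparing the outer and inner edges of the stable disk (Stuchl\'{\i}k and Slan\'y 2004). For ordinary black holes this leads to the same bound. If $r_1<r_2$ are stable or marginally stable, then $m(3-m)\ge2$ at $r_2$, and
\[
E_1^2\ge\tfrac89P(r_1)\ge\tfrac89P(r_2)\ge\tfrac89E_2^2 .
\]

Exceptional black holes can behave differently. Just inside a stable photon sphere $m'>0$ and $m<3$, so $\Sigma>0$ by (\ref{Sigma}). There are then stable orbits with $v$ arbitrarily close to $1$ and with $E$ arbitrarily large. Gas cannot settle on such orbits without an external supply of energy, so they do not affect (\ref{main}).

\subsection{Accretion Rate and Critical Points}

With $h_s=1$, integrating (\ref{key}) from the horizon gives
\begin{equation}
h(r)\ge\frac1\Gamma\Big(1-\frac{r_h}{r}\Big)\qquad(r_h\le r\le r_s).
\end{equation}
Since $J$ is decreasing, equation (\ref{Mc}) yields
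\begin{equation}\label{Mr}
\dot M_c\le4\pi r^{2}J\Big(\frac{1-r_h/r}{\Gamma}\Big)
\end{equation}
for $r\le r_s$. The same holds for $r>r_s$, because there the right hand side exceeds $4\pi r_s^2J(1)\ge\dot M_c$.

By (\ref{j}), dividing $h$ by $\Gamma$ is the same as multiplying $\mathcal{B}$ by $\Gamma^{1/2}$ and $J$ by $\Gamma^{-1/2}$. Minimizing (\ref{Mr}) over $r>r_h$ thus gives the second inequality in (\ref{main}).

This bound is approached along the same sequences as the efficiency bound. Along them $h\to(1-r_h/r)/\Gamma$ uniformly for bounded $r/r_h$. The minimum in (\ref{Mc}) stays at bounded $r/r_h$ because $J\ge J(1)>0$. So the ratio of the two sides of the inequality tends to $1$.

For an isothermal fluid, equation (\ref{Jiso}) makes the bound explicit:
\begin{equation}
\dot M\le\Gamma^{(1-\kappa)/2\kappa}\;\frac{\pi r_h^{2}\rho_0}{4}\,\frac{(1+3\kappa)^{(1+3\kappa)/2\kappa}}{\kappa^{3/2}} .
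\end{equation}
The factor after the power of $\Gamma$ is the known Schwarzschild rate (Babichev \emph{et al.} 2005). For $\kappa=1/2$, the value used by Salahshoor and Nozari (2018), the hair can raise the rate by less than $4.5$ per cent. Outside the window (\ref{window}) it cannot raise the rate at all, for any of our fluids.

The isothermal critical radii are counted by taking $m_0=(1+3\kappa)/(1-\kappa)$ in section 5.4. An ordinary black hole has exactly one, with $r_c\le r_h(1+3\kappa)/(4\kappa)$. An exceptional black hole has at most three, and three occur for every $\kappa$. The flow becomes sonic at a critical radius where $r^2h^{-(1-\kappa)/2\kappa}$ is smallest.

\subsection{The Remaining Signs of the Couplings}

For $\eta\beta\ge0$ there is no cosmological horizon. There are three cases.

First let $\eta=0$, so that $P=N^2$. If $\Lambda=0$, equation (\ref{master}) makes $N$ constant. If $\Lambda\ne0$, it expresses $r^2$ as a function of $N$, so $N$ is strictly monotonic. If $N$ increases it must be unbounded, and then so is $h$. Every black hole with finite $h_s$ is therefore ordinary, and (\ref{main}) holds with $\Gamma=1$.

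Next let $\eta>0$, $\beta>0$ and $c\ge0$. If $\lambda>0$, reality in (\ref{psi}) forces $h'>0$ and $P>h$, and then $(-1/h)'\ge K r/w$ with a constant $K>0$. This is impossible, since $-1/h<0$ and the integral of $r/w$ diverges. Hence $\lambda\le0$, that is $\alpha\ge1$. Equation (\ref{master}) can be written as
\begin{equation}\label{PQ}
\alpha P-Q=cPN+(\alpha-1)N^{2}\ge0 .
\end{equation}
If $c=0$ and $\alpha=1$, then $P$ is constant. Otherwise $P$ determines $N$, and hence $w$, so $P$ is strictly monotonic. Suppose it increases while $h$ is bounded. Then $P$ is bounded, $N\to0$, and $P$ tends to $Q/\alpha$ from below, which contradicts (\ref{PQ}). Again the black hole is ordinary and $\Gamma=1$.

The other sectors are $\eta,\beta>0$ with $c<0$, and $\eta,\beta<0$. In them there is no bound on the efficiency below $100$ per cent. Take $\alpha\ge1$ and $Q>1$ in the first sector, and $\alpha<0$ and $Q<0$ in the second, with $c=1-Q$. In both cases $\lambda\le0$, and $Q$ and $c$ have opposite signs. Equation (\ref{master}) then has a unique positive solution $N(r)$, which is analytic and has $N(0)=1$.

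From $|Q|/P=|\alpha|+|c|N+O(1/w)$ we see that $P$ is bounded, so $N\to0$ and $P\to Q/\alpha$ at infinity. Differentiating (\ref{master}) gives
\begin{equation}
\frac{d\ln P}{dw}=\frac{cwN-2(1-\alpha)}{w\,(cwN-2Q/N^{2})}.
\end{equation}
As long as $P\ge1$ we have $wN=\sqrt{wP}\ge1$. So for $|c|>2|1-\alpha|$ the function $P$ increases everywhere from $P(0)=1$. Then $h'>0$, the scalar field is real by (\ref{psi}), and $h_s=Q/\alpha$. By (\ref{small}), $\eta^*\to1-\sqrt{8\alpha/(9Q)}$ as $r_h\to0$, and this tends to $1$ as $|Q|\to\infty$.

\section{Summary and Conclusion}

We have studied circular orbits and steady accretion for the exact Babichev--Charmousis black holes of the theory (\ref{action}). The truncated metric used in earlier work is the Schwarzschild metric in a different unit of time, and the real effect of the hair lies in the radial variation of $(rh)'$.

In the presence of a cosmological horizon, the efficiency and the accretion rate obey the sharp bounds (\ref{main}). Outside the window $1/3<y<1$ these are the Schwarzschild values, and the photon sphere and the isothermal critical radius are unique. Inside the window the bounds are fixed by the closed form (\ref{Gamma}). The efficiency can then exceed $9.55$ per cent but stays below $9.78$ per cent, and there can be three photon spheres and three critical radii, but no more. By (\ref{screen}), the gain in efficiency is negligible for a disk much smaller than $\ell$. Without a cosmological horizon, the Schwarzschild bounds hold for $\eta=0$ and for $\eta,\beta>0$ with $c\ge0$. In the other sectors the efficiency can approach $100$ per cent.

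These results concern minimally coupled test matter on non-rotating backgrounds. We have not examined the stability of the solutions under gravitational perturbations, nor imposed the observed speed of gravitational waves. Either requirement can only reduce the set of admissible solutions, so the upper bounds would remain valid, although they might no longer be sharp. Converting the accretion rate into a law for the growth of the horizon requires the back-reaction of the fluid on the metric and on the scalar field, which we leave open.

\end{document}
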